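\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Algh}{\operatorname{Alg}^{h}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\nb}{\overline{\nabla}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
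\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Completeness of Polishchuk's relations]{Completeness of Polishchuk's
relations for algebraic equivalences with good hyperelliptic reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Polishchuk found an ideal of relations between the tautological classes of a
Jacobian modulo algebraic equivalence, and conjectured that the generic
Jacobian has no others. We prove this, in every genus and every degree, for
algebraic equivalences whose parameter space has good reduction at some
hyperelliptic curve. The parameter space is otherwise arbitrary. The proof
evaluates infinitesimal invariants in the directions normal to the
hyperelliptic locus and pairs them with invariant jet differentials of plane
curves.
\end{abstract}
\maketitle

\centerline{\sc Introduction}
\medskip

Fix $g\ge 3$. Let $\MM$ be the moduli stack of smooth complex curves of genus
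$g$, $\HH\subset\MM$ the hyperelliptic locus, and $\CC$ and $\JJ$ the universal
curve and its Jacobian. We write $K$ for the function field of $\MM$ and $J_K$
for the generic Jacobian. Let $\PP$ be the Poincar\'e bundle on
$\JJ\times_\MM\JJ$, let $\iota:\CC\to\JJ$ be the map
$x\mapsto\OO((2g-2)x)\otimes\om^{-1}$, and put
$$\ell=\frac{(\iota\times\mathrm{id})^*c_1(\PP)}{2g-2},\qquad
p_n=\mathrm{pr}_{\JJ*}\frac{\ell^{n+1}}{(n+1)!}\in\CH^n(\JJ).$$
On each Jacobian, modulo algebraic equivalence, the $p_n$ are the components of
the Fourier transform of the curve. They generate Beauville's tautological ring
\cite{B}.

Grade $V=\Q[x_1,x_2,\ldots]$ by $\deg x_n=n$, and consider the operator
$$D=-g\del_1+\frac12\sum_{m,n\ge1}\binom{m+n}{m}x_{m+n-1}\del_m\del_n,
\qquad \del_n=\del/\del x_n.$$
Let $I_g$ be the span of the polynomials $D^kF$, where $k\ge0$ and $F$ is
homogeneous of degree $>g$. By \cite[Theorem 0.5 and Lemma 3.1]{P1} this is
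Polishchuk's ideal; the quotient is denoted by $R^{\Jac}_g$. The main theorem
of \cite{P1} says that $F(p)=F(p_1,p_2,\ldots)$ is algebraically trivial on
every Jacobian when $F\in I_g$. Polishchuk conjectured the converse for the
generic curve.

The published evidence concerns individual classes or special families. Ceresa
\cite{C} proved that $p_2\neq0$. After work of Fakhruddin \cite{F} and Ikeda
\cite{I}, Voisin \cite{V} proved that $p_{k+1}\ne0$ for a very general curve of
genus $g>k(k+3)/2$. The ring $R^{\Jac}_g$ was studied by Moonen \cite{M}, and
the relations were lifted to rational equivalence in \cite{P2} and \cite{Y}.
Here we prove the converse for all $F$ and all $g$, under one restriction on
the algebraic equivalence.

Let $S$ be a smooth variety with a map to $\MM$. Denote by
$\Alg(S)\subset\CH(\JJ_S)$ the ideal spanned by the classes
$\Gamma_\alpha-\Gamma_\beta$. Here $N\to S$ is any smooth projective morphism
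with connected fibres, $\alpha$ and $\beta$ are sections,
$\Gamma\in\CH(N\times_S\JJ_S)$, and $\Gamma_\alpha$ is the pull-back of
$\Gamma$ along $\alpha$. By spreading out, a class $Z\in\CH(J_K)$ is
algebraically trivial over $\overline K$ if and only if
\begin{itemize}
\item[$(*)$] there are a nonempty open substack $U\subset\MM$, a finite \'etale
cover $S\to U$, and a class in $\Alg(S)$ which agrees with $Z$ over the generic
points of $S$.
\end{itemize}
If $U$ can be chosen to contain at least one hyperelliptic curve, we say that
$Z$ is algebraically trivial {\it with good hyperelliptic reduction}. Since
$\HH$ is irreducible, such classes form an ideal $\Algh\subset\CH(J_K)$. The
family $N$ and the cover $S$ may degenerate in an arbitrary way along any
divisor that does not contain all of $\HH$. Nothing is required of the cycle
$\Gamma$ or of the rational equivalences involved.

\begin{thm}\label{mainthm}
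For $F\in V$ one has $F(p)\in\Algh$ if and only if $F\in I_g$. In other words,
$x_n\mapsto p_n$ induces an embedding
$$R^{\Jac}_g\hookrightarrow\CH(J_K)/\Algh.$$
\end{thm}

For example, no further relation can be obtained from Jacobians or Prym
varieties of unramified covers, or from any other smooth projective family over
a finite \'etale cover of $\MM$. For the usual definition of algebraic
equivalence by curves, the theorem gives the following.

\begin{cor}\label{curvecor}
Let $C'$ be a smooth projective geometrically connected curve over $K$, let
$\xi$ be a zero-cycle of degree $0$ on $C'$, and let
$\Gamma\in\CH(C'\times J_K)$. If $F(p)=\Gamma_*\xi$ with $F\notin I_g$, then
$\Jac(C')$ has bad reduction at every hyperelliptic curve: it does not extend
to an abelian scheme over any open substack of $\MM$ meeting $\HH$.
\end{cor}

Theorem \ref{mainthm} has a local and a global ingredient. The local one says
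that only Polishchuk's relations can hold in the versal deformation of a
hyperelliptic curve.

\begin{thm}\label{localthm}
Let $S\to\MM$ be a smooth morphism whose image meets $\HH$. If
$F(p)\in\Alg(S)$, then $F\in I_g$.
\end{thm}

For a hyperelliptic curve $C$ let $T^-\subset H^1(C,T_C)$ be the
anti-invariant part, that is, the normal space to $\HH$. The differential of
the period map vanishes on $T^-$. As a result, a cycle $Z$ on $\JJ$ has an
infinitesimal invariant $\de_{T^-}(Z)$ which lies in an exterior algebra, with
no quotient to be taken (see Section \ref{remsec}). We attach a jet
differential to each linear form on $R^{\Jac}_g$ and use it to recover $F$
modulo $I_g$ from $\de_{T^-}(F(p))$. The global ingredient allows us to use
this invariant at the generic point of $\MM$.

\begin{thm}\label{globalthm}
If $Z\in\CH(\JJ)$ restricts to zero on $J_K$, then $\de_{T^-}(Z)=0$ at every
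hyperelliptic curve.
\end{thm}

\noindent{\bf Remarks.}
1. Polishchuk's conjecture is the statement of Theorem \ref{mainthm} with no
condition on $U$ in $(*)$. We do not prove it. Our argument applies Lemma
\ref{alglem} at a hyperelliptic point, and it says nothing about families that
degenerate along the whole of $\HH$.

\noindent
2. The invariants we use go back to Nori \cite{N}, and their behaviour under
algebraic equivalence (Lemma \ref{alglem}) is due to Voisin \cite{V}, who uses
them at a general point of the base. The idea of differentiating in the normal
directions to $\HH$ comes from Harris's work on the Ceresa cycle \cite{H}; see
also \cite{CP} and \cite{Ha}.

\medskip
\noindent{\it Notation.} Chow groups have rational coefficients. We put
$[1,g]=\{1,\ldots,g\}$, and for a family of commuting elements $u_k$ we write
$u_L=\prod_{k\in L}u_k$. For a real number $a$ we put $a_+=\max(a,0)$. The
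ideal $I_g$ is homogeneous both for the degree and for the number of factors.
Hence $x_n\mapsto e_1e_2^nx_n$ defines an automorphism of
$R^{\Jac}_g\otimes\C$ for all $e_1,e_2\in\C^*$. In particular, the sign
convention for $\PP$ plays no role.

\section{Infinitesimal invariants of cycles: a reminder}\label{remsec}

Let $\pi:\JJ_S\to S$ be a family of principally polarized abelian varieties
over a smooth variety or a complex manifold. Put
$\WW=\pi_*\Om^1_{\JJ_S/S}$, so that $R^1\pi_*\OO=\WW^*$. Consider the sheaf of
exterior algebras
$$\KK_S=\La(\Om^1_S\oplus\WW\oplus\WW^*).$$
It carries an odd $\OO_S$-linear derivation $\nb$, which vanishes on $\Om^1_S$
and $\WW^*$ and is given on $\WW$ by the Kodaira--Spencer map
$\WW\to\Om^1_S\otimes\WW^*$.

Filter $\Om^\bullet_{\JJ_S}$ by the number of factors coming from $S$. We get a
multiplicative spectral sequence with first page $(\KK_S,\nb)$, converging to
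$\bigoplus R^q\pi_*\Om^p_{\JJ_S}$ (see \cite[\S1.1]{V}). The pull-back $[2]^*$
acts on $\Om^j_S\otimes\La^m(\WW\oplus\WW^*)$ by $2^m$, and $d_r$ changes $m$
by $1-r$. So $d_r=0$ for $r\ge2$, and the eigenspaces of $[2]^*$ split the
filtration on each $R^q\pi_*\Om^p_{\JJ_S}$. This gives an isomorphism of
sheaves of algebras
$$\bigoplus_{p,q} R^q\pi_*\Om^p_{\JJ_S}\simeq H(\KK_S,\nb),$$
compatible with pull-back along maps $S'\to S$. A cycle $Z\in\CH^c(\JJ_S)$ has
a class in $H^c(\JJ_S,\Om^c_{\JJ_S})$, and so defines a section $[Z]$ of
$H(\KK_S,\nb)$.

Let $s\in S$, with fibre $J$ and $W=\WW|_s$. Call a linear map $T\to T_sS$
{\it null} if the Kodaira--Spencer map vanishes on its image. Evaluation at $s$
followed by restriction to $T$ then kills the image of $\nb$. We obtain a ring
homomorphism
$$\de_T:H(\KK_S,\nb)_s\to\La(T^*\oplus W\oplus W^*),$$
and we write $\de_T(Z)=\de_T([Z])$. It depends holomorphically on the point $s$
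and on the null map.

There is a second description of $\de_T$. Let
\begin{equation}\label{extension}
0\to T^*\otimes\OO_J\to\EE\to W\otimes\OO_J\to0
\end{equation}
be the push-out of $\Om^1_{\JJ_S}|_J$ along $T_s^*S\to T^*$. This extension is
trivial, and the zero section provides a splitting compatible with $[2]^*$.
Thus $H^*(J,\La\EE)=\La(T^*\oplus W\oplus W^*)$, and $\de_T$ is the restriction
of classes to $H^*(J,\La\EE)$.

\begin{lem}[cf.\ {\cite[\S1.2]{V}}]\label{alglem}
If $Z\in\Alg(S)$, then at every point $s\in S$ the germ of $[Z]$ lies in the
ideal $\Om^1_{S,s}\cdot H(\KK_S,\nb)_s$.
\end{lem}

\begin{proof}
Let $Z=\Gamma_\alpha-\Gamma_\beta$, where $N\to S$ has positive relative
dimension. The statement is \'etale local on $S$. Inserting a third section if
necessary, we may assume that $\alpha(s)\neq\beta(s)$. By Bertini's theorem,
near $s$ we can cut $N$ by hypersurfaces of large degree containing both
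sections down to a smooth family of connected curves. So assume that $N\to S$
has relative dimension $1$, that $S$ is affine, and that $\Om^1_S$ has a basis
$\om_i$. In the exact sequence
$$\textstyle\bigoplus_i\om_i\cdot H^1(N,\OO_N)\to H^1(N,\Om^1_N)\to
H^1(N,\Om^1_{N/S})=\OO(S)$$
the class of the divisor $\alpha-\beta$ maps to its relative degree, which is
zero. So this class is $\sum\om_i\gamma_i$ with $\gamma_i\in H^1(N,\OO_N)$. By
the projection formula,
$[Z]=\sum\om_i\cdot\mathrm{pr}_{\JJ*}(\gamma_i\cdot[\Gamma])$.
\end{proof}

If $C$ is hyperelliptic, its involution acts trivially on $\Sym^2W^*$, so the
subspace $T^-$ is null.

\section{Computations at a hyperelliptic curve}\label{compsec}

\subsection{}\label{setup}
Let $C$ be a hyperelliptic curve $y^2=f(z)$. Choose distinct numbers
$a_1,\ldots,a_g$ with $f(a_k)\ne0$, and let $o_k^+,o_k^-$ be the points of $C$
over $a_k$. Let $C^\circ$ be the complement of small discs around these $2g$
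points. For $\eps$ in a small polydisc $\De\subset\C^g$, glue the disc around
$o_k^\pm$ back to $C^\circ$ by means of the coordinate
$$t\pm\eps_k/t,\qquad\text{where } t=z-a_k.$$
These Schiffer variations give a family $\CC_\De\to\De$ which contains
$C^\circ\times\De$. Its Kodaira--Spencer map at $0$ takes values in $T^-$, so
$T_0\De$ is null. We write $\de=\de_{T_0\De}$.

For a differential $\om$ on $C$ let $\om(o_k^\pm)$ be the value of $\om/dz$.
The linear forms
$$w_k(\om)=\om(o_k^+)=-\om(o_k^-)$$
on $W=H^0(C,\Om^1_C)$ are a basis of $W^*$, by Lagrange interpolation. Let
$\eta_k$ be the dual basis of $W$. Then $\de$ takes values in the exterior
algebra $A$ on the $3g$ generators $d\eps_k,\eta_k,w_k$. Put
$$u_k=d\eps_k\,w_k,\qquad v_k=\eta_k\,w_k.$$

We shall need only some of the coefficients of an element of $A$. For
$G\subset[1,g]$ consider the commutative ring
$$B_G=\C[X_k,Y_k:k\in G]\big/(X_k^2,\ X_kY_k,\ Y_k^2:k\in G)$$
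and its elements
$$\rho_k=\sum_{l\in G\setminus\{k\}}\frac{X_kY_l-Y_kX_l}{(a_k-a_l)^2},
\qquad k\in G.$$
Put $B=B_{[1,g]}$. Define a pairing between $B$ and $A$ as follows: if
$[1,g]=I\sqcup I'\sqcup L$, then
$$\langle Y_IX_{I'},\zeta\rangle=
\text{the coefficient of the monomial $u_Lv_I$ in $\zeta$.}$$
Call $b\in B$ {\it admissible} if, for every $m$, the substitution $X_m=Y_m=0$
sends $b$ into the ideal of $B_{[1,g]\setminus\{m\}}$ generated by the
$\rho_k$.

\subsection{}
Since $\nb$ vanishes at $0\in\De$, we can write
$\nb=\sum_k\eps_k\nabla_k+O(\eps^2)$. The $\nabla_k$ are derivations of $A$
which do not depend on the choice of frames. The next lemma is a case of the
second variation formula for periods (compare \cite{CPT}).

\begin{lem}\label{secondlem}
Up to a nonzero constant factor,
$$\nabla_k\equiv\sum_{l\neq k}\frac{d\eps_l}{(a_k-a_l)^2}
\Bigl(w_k\frac{\del}{\del\eta_l}+w_l\frac{\del}{\del\eta_k}\Bigr)
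\pmod{d\eps_k}.$$
\end{lem}

\begin{proof}
Restriction to $C^\circ$ identifies the first cohomology of all the fibres with
$H^1(C,\C)$, compatibly with the Gauss--Manin connection. Work modulo
$(\eps_1^2,\ldots,\eps_g^2)$. For a holomorphic function $h$ we have
$$d\bigl(h(t\pm\eps_k/t)\bigr)=dh(t)\pm\eps_k\,d\bigl(h'(t)/t\bigr).$$
So a holomorphic differential on the deformed curve is the same as a
meromorphic differential $\om$ on $C$ whose polar parts are
$\pm\eps_k\,\om(o_k^\pm)\,d(1/t)$ at the points $o_k^\pm$. Here the value
$\om(o_k^\pm)$ is taken modulo $\eps_k$.

Given $\om_0\in W$, we solve for $\om=\om_0+\om_1+\om_2+\cdots$ with $\om_i$ of
degree $i$ in $\eps$. We can take the exact form
$$\om_1=d\sum_l\frac{\eps_l\,w_l(\om_0)}{z-a_l}.$$
Then $\om_2$ has polar parts $\pm\eps_k\,\om_1(o_k^\pm)\,d(1/t)$. Up to a
constant, its class in $H^1(C,\C)/W=W^*$ sends $\eta\in W$ to the sum of the
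residues of $\eta\int\om_2$, which is
$$-2\sum_{k\neq l}\frac{\eps_k\eps_l\,w_l(\om_0)\,w_k(\eta)}{(a_k-a_l)^2}.$$
The linear term of $\nb\om$ is the differential of this expression in $\eps$,
plus multiples of the forms $\eps_k\,d\eps_k$ coming from the neglected terms
in $\eps_k^2$.
\end{proof}

\begin{prop}\label{admprop}
If $b\in B$ is admissible, then the linear form $\langle b,\de(\cdot)\rangle$
vanishes on the ideal $\Om^1_{\De,0}\cdot H(\KK_\De,\nb)_0$.
\end{prop}

\begin{proof}
Let $\zeta\in A$ be the value at $0$ of a $\nb$-closed germ. Then
$\nabla_k\zeta=0$ for all $k$. We have to show that
$\langle b,d\eps_m\zeta\rangle=0$ for each $m$. Monomials containing $X_m$ or
$Y_m$ pair to zero with $d\eps_m\zeta$. So it is enough to treat
$b=\rho_kY_IX_{I'}\in B_{[1,g]\setminus\{m\}}$. This element is zero if
$k\in I\cup I'$, so let $[1,g]=\{m\}\sqcup\{k\}\sqcup I\sqcup I'\sqcup L$.
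Write $\zeta(L_1,I_1)$ for the coefficient of $w_mu_{L_1}v_{I_1}$ in $\zeta$.
Then
$$\langle b,d\eps_m\zeta\rangle=\sum_{l\in L}
\frac{\zeta(L\setminus\{l\},I\cup\{l\})-\zeta(L\setminus\{l\},I\cup\{k\})}
{(a_k-a_l)^2}.$$
On the other hand,
$$d\eps_l\,w_k\frac{\del v_l}{\del\eta_l}=-w_ku_l,\qquad
d\eps_l\,w_l\frac{\del v_k}{\del\eta_k}=w_ku_l.$$
The monomial $w_mw_ku_Lv_I$ does not contain $d\eps_k$. By Lemma
\ref{secondlem}, its coefficient in $\nabla_k\zeta$ is a nonzero multiple of
the sum above. Hence the sum vanishes.
\end{proof}

\subsection{}
Next we compute the invariants of the tautological classes. A point
$o_\infty\in C^\circ$ over $z=\infty$ defines a section of $\CC_\De$. Let
$\ell_0$ be the pull-back of $c_1(\PP)$ under $x\mapsto\OO(x-o_\infty)$, and
let
$$p_n^0=\mathrm{pr}_{\JJ*}\,\ell_0^{n+1}/(n+1)!\in H(\KK_\De,\nb)_0.$$
The difference $\ell-\ell_0$ is a multiple of the first Chern class of a line
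bundle pulled back from $\JJ_\De$ which lies in $\mathrm{Pic}^0$ of each fibre.
Such a class comes from $\Om^1_\De\otimes\WW^*$. Therefore
\begin{equation}\label{basepoint}
[p_n]\equiv p_n^0\pmod{\Om^1_{\De,0}\cdot H(\KK_\De,\nb)_0}.
\end{equation}
Define elements of $A$ by
$$\varphi_k=\sum_{l\neq k}\frac{u_l}{a_k-a_l},\qquad
\bar p_n=\sum_{k=1}^g v_k\,\frac{\varphi_k^{n-1}}{(n-1)!}.$$

\begin{lem}\label{classlem}
There are constants $e_1,e_2\in\C^*$ such that
$\de(p_n^0)\equiv e_1e_2^n\,\bar p_n$ for all $n$, modulo the ideal of $A$
generated by the elements $d\eps_k\,\eta_k$.
\end{lem}

\begin{proof}
By the splitting of \eqref{extension}, the cotangent bundle of
$\CC_\De\times_\De\JJ_\De$ restricts on $C\times J$ to
$\mathrm{pr}_C^*(\Om^1_{\CC_\De}|_C)\oplus(W\otimes\OO)$. Since
$[2]^*\ell_0=2\ell_0$, the K\"unneth formula shows that the restriction of
$\ell_0$ lies in
$$\bigl(H^1(C,\OO)\otimes W\bigr)\oplus
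\bigl(H^0(C,\Om^1_{\CC_\De}|_C)\otimes W^*\bigr).$$
Modulo the $d\eps_k$ it is the class of the Poincar\'e bundle on $C\times J$.
So it has the form
$$e_1\sum_k\gamma_k\eta_k+e_2\sum_l\widetilde\eta_l\,w_l,\qquad e_1e_2\neq0.$$
Here $\gamma_k\in H^1(C,\OO)$ is the Serre dual basis to the basis $\eta_k$,
and $\widetilde\eta_l$ is a lift to $\Om^1_{\CC_\De}|_C$ of the differential
$\eta_l$ on $C$. As $\ell_0$ is trivial along the section $o_\infty$, this is
the unique lift whose pull-back along that section is zero. Near $o_k^\pm$ the
bundle $\Om^1_{\CC_\De}|_C$ has the basis
$dt\pm d\eps_k/t,\ d\eps_1,\ldots,d\eps_g$. It follows that on $C^\circ$
$$\widetilde\eta_l=\eta_l+\frac{d\eps_l}{z-a_l}.$$
Thus $\sum\widetilde\eta_lw_l=\om+\varphi$, where
$\om\in H^0(C,\Om^1_C)\otimes W^*$ is the identity tensor and
$\varphi=\sum_l u_l/(z-a_l)$.

Only the terms of $\ell_0^{n+1}$ with exactly one $\gamma_k$ and one $\om$
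survive integration over $C$. The form $\om\varphi^{n-1}/(n-1)!$ is holomorphic
on $C$, because it is the image of $(\om+\varphi)^n/n!$ under
$\Om^n_{\CC_\De}|_C\to\La^{n-1}T_0^*\De\otimes\Om^1_C$. Pairing it with
$\gamma_k$ means evaluating it at $o_k^+$. So, after adjusting $e_1$ by a
constant,
$$\de(p_n^0)=e_1e_2^n\sum_k\eta_k\cdot
\Bigl(\frac{\om\,\varphi^{n-1}}{(n-1)!}\Bigr)(o_k^+).$$
Modulo $d\eps_k$, the value at $o_k^+$ is $w_k\varphi_k^{n-1}/(n-1)!$.
\end{proof}

The ideal in this lemma pairs to zero with $B$, since no monomial $u_Lv_I$ with
$L\cap I=\emptyset$ is divisible by $d\eps_k\,\eta_k$.

\section{Formal computations with the relations}

In this section we attach an admissible element $b_\la\in B$ to each linear
form $\la:V\to\C$ that vanishes on $I_g$.

\subsection{}
Let $X^{(i)},Y^{(i)}$, $i\ge1$, be variables, thought of as the derivatives of
a parametrized plane curve $(X(t),Y(t))$. Put
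$$c_n=\frac{d^nY}{dX^n}=\Bigl(\frac1{X'}\frac d{dt}\Bigr)^nY,\qquad
P_\la=(X')^g\,\la\Bigl(\exp\sum_{n\ge1}c_nx_n\Bigr).$$
Since $\la$ vanishes in degrees $>g$, the expression $P_\la$ is a polynomial in
the $X^{(i)}$, the $Y^{(i)}$ and $1/X'$. By construction, $P_\la\,dt^g$ does
not depend on the choice of the parameter $t$. In particular, $P_\la$ has
weight $g$ when $X^{(i)}$ and $Y^{(i)}$ are given weight $i$. The following
lemma says that $P_\la$ is an invariant jet differential in the sense of
Demailly \cite{D}.

\begin{lem}\label{jetlem}
$P_\la$ is a polynomial in the $X^{(i)}$ and $Y^{(i)}$.
\end{lem}

\begin{proof}
Let $\del$ be the derivation with $\del X^{(i)}=Y^{(i)}$ and $\del Y^{(i)}=0$.
We have $\del X'=c_1X'$, $\del c_1=-c_1^2$ and $[\del,d/dX]=-c_1\,d/dX$.
Induction on $k$ and Pascal's rule give
$$\del c_k=-\frac12\sum_{\substack{m+n=k+1\\ m,n\ge1}}\binom{m+n}{m}c_mc_n.$$
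Comparing with the definition of $D$, we find $\del P_\la=-P_{\la\circ D}$. The
operator $D$ lowers the degree by one, so $D^{g+1}V\subset I_g$. Hence
$\del^{g+1}P_\la=0$. But $\del X'=Y'$, so $\del$ turns a pole of order $m\ge1$
along $X'=0$ into a pole of order exactly $m+1$. Therefore $P_\la$ has no pole.
\end{proof}

For $G\subset[1,g]$ consider the plane curve with coefficients in $B_G$
\begin{equation}\label{planecurve}
X(z)=\sum_{k\in G}\frac{X_k}{z-a_k},\qquad
Y(z)=\sum_{k\in G}\frac{Y_k}{z-a_k}.
\end{equation}
By Lemma \ref{jetlem} we may substitute it into $P_\la$. We get a rational
$g$-differential $P_\la\,dz^g$ on $\mathbb P^1$ with coefficients in $B_G$,
regular away from the points $a_k$, $k\in G$. For $G=[1,g]$, let $b_\la\in B$
be its value at $z=\infty$ with respect to the parameter $1/z$.

\begin{prop}\label{vanprop}
The element $b_\la$ is admissible.
\end{prop}

\begin{proof}
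We claim that, modulo $\rho_k$, the pole of $P_\la\,dz^g$ at $a_k$ has order at
most $2$. Grant this and take $G=[1,g]\setminus\{m\}$. Modulo all the $\rho_k$,
our differential is then a section, with coefficients in $B_G/(\rho_k:k\in G)$,
of a line bundle on $\mathbb P^1$ of degree $-2g+2(g-1)<0$. So it is zero, and
so is its value at $\infty$.

To prove the claim, let $\gamma=(\gamma_1,\gamma_2)$ be a pair of power series
in $t$ with indeterminate coefficients. Let $dP_\gamma$ be the linearization of
$P=P_\la$ at $\gamma$; it is a linear differential operator with power series
coefficients. The invariance of $P\,dt^g$ gives
$$dP_\gamma(h\gamma')=h\,P(\gamma)'+g\,h'P(\gamma).$$
This is a polynomial identity in the derivatives of $h$ and $\gamma$, so it
holds for $h=1/t$. The difference $\gamma'/t-\gamma'(0)/t$ has no pole.
Therefore $dP_\gamma(\gamma'(0)/t)$ has a pole of order at most $2$. Let
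$\alpha_i$ and $\beta_i$ be the coefficients of $t^{-i}$ in $dP_\gamma(1/t,0)$
and $dP_\gamma(0,1/t)$. For $i\ge3$ we obtain
$\gamma_1'(0)\alpha_i+\gamma_2'(0)\beta_i=0$. Since $\gamma_1'(0)$ and
$\gamma_2'(0)$ are independent variables,
$$(\alpha_i,\beta_i)=Q_i\cdot\bigl(\gamma_2'(0),-\gamma_1'(0)\bigr)$$
for some polynomial $Q_i$ in the coefficients of $\gamma$.

Now put $t=z-a_k$ and write the curve \eqref{planecurve} as
$\gamma+(X_k,Y_k)/t$. Because $(X_k,Y_k)^2=0$, the value of $P$ on it is
$P(\gamma)+dP_\gamma(X_k/t,Y_k/t)$. For $i\ge 3$ the coefficient of $t^{-i}$ is
$Q_i\cdot(X_k\gamma_2'(0)-Y_k\gamma_1'(0))=-Q_i\rho_k$.
\end{proof}

\subsection{}
It remains to evaluate $b_\la$ on polynomials in the elements $\bar p_n$.

\begin{lem}\label{reslem}
Let $\mu_1,\ldots,\mu_n$ be positive integers with sum $g$. Then
$$\sum_{k_1,\ldots,k_n}\ \prod_{i=1}^na_{k_i}^{\mu_i-1}
\prod_{l\notin\{k_1,\ldots,k_n\}}\ \sum_{i=1}^n\frac{t_i}{a_{k_i}-a_l}
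=g!\prod_{i=1}^n\frac{t_i^{\mu_i-1}}{\mu_i!},$$
where the outer sum is over sequences of distinct elements of $[1,g]$.
\end{lem}

\begin{proof}
Consider the integral over a product of large circles
$$\frac1{(2\pi\sqrt{-1})^n}\oint\ \prod_{i=1}^ns_i^{\mu_i-1}\prod_{l=1}^g
\Bigl(\sum_{i=1}^n\frac{t_i}{s_i-a_l}\Bigr)\,ds_1\cdots ds_n.$$
Expand the product over $l$. In each term the poles are simple, and each $a_l$
is a pole for only one of the variables. The sum of the residues is therefore
$t_1\cdots t_n$ times the left-hand side. In the expansion at infinity, the
product over $l$ contributes only through its leading part $(\sum t_i/s_i)^g$,
because $\sum\mu_i=g$. This gives $t_1\cdots t_n$ times the right-hand side.
\end{proof}

\begin{prop}\label{valprop}
For every $F\in V$ one has
$\langle b_\la,F(\bar p_1,\bar p_2,\ldots)\rangle=g!\,\la(F)$.
\end{prop}

\begin{proof}
Let $F=x_{n_1}\cdots x_{n_d}$. For a monomial $M$ of weight $g$ in the
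$X^{(i)},Y^{(i)}$, let $M(\infty)\in B$ be its value on the curve
\eqref{planecurve} at $\infty$, in the parameter $1/z$. We claim that
\begin{equation}\label{monomial}
\langle M(\infty),\bar p_{n_1}\cdots\bar p_{n_d}\rangle=
g!\,\frac{\del^dM}{\del Y^{(n_1)}\cdots\del Y^{(n_d)}}\Big|_{X=t,\ Y=0}.
\end{equation}
Both sides vanish unless $M$ has degree $d$ in the $Y^{(i)}$. So let
$M=Y^{(\mu_1)}\cdots Y^{(\mu_d)}X^{(\mu_{d+1})}\cdots X^{(\mu_n)}$. Then
$$M(\infty)=\prod_i\mu_i!\sum_{k_1,\ldots,k_n}\prod_ia_{k_i}^{\mu_i-1}\cdot
Y_{k_1}\cdots Y_{k_d}X_{k_{d+1}}\cdots X_{k_n},$$
the $k_i$ being distinct. Put
$\bar p(t)=\sum_m\bar p_mt^{m-1}=\sum_kv_k\exp(t\varphi_k)$. If $L$ is the
complement of $\{k_1,\ldots,k_n\}$, the coefficient of
$u_Lv_{k_1}\cdots v_{k_d}$ in $\bar p(t_1)\cdots\bar p(t_d)$ is
$$\sum_{\sigma\in S_d}\ \prod_{l\in L}\ \sum_{i=1}^d
\frac{t_{\sigma(i)}}{a_{k_i}-a_l}.$$
Apply Lemma \ref{reslem} with $t_i=0$ for $i>d$. We find that
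$\langle M(\infty),\bar p(t_1)\cdots\bar p(t_d)\rangle$ equals
$g!\sum_\sigma\prod_{i\le d}t_{\sigma(i)}^{\mu_i-1}$ if $\mu_i=1$ for all
$i>d$, and is zero otherwise. This proves \eqref{monomial}.

By linearity, \eqref{monomial} holds for $P_\la$ in place of $M$. For $X=t$ we
have $P_\la=\la(\exp\sum Y^{(m)}x_m)$, so the right-hand side is $g!\,\la(F)$.
\end{proof}

\subsection{Proof of Theorem \ref{localthm}}\label{localsec}
Choose $s\in S$ corresponding to a hyperelliptic curve $C$. Since $S\to\MM$ is
smooth, after shrinking $\De$ the family of \S\ref{setup} is induced by a
holomorphic map $(\De,0)\to(S,s)$. Define a linear map
$$\sigma_s:\CH(\JJ_S)\to R^{\Jac}_g\otimes\C,\qquad
\la(\sigma_s(Z))=\frac1{g!}\langle b_\la,\de(Z)\rangle\ \text{ for all }\la.$$
By Lemma \ref{alglem} and Propositions \ref{admprop} and \ref{vanprop}, the map
$\sigma_s$ vanishes on $\Alg(S)$. The same two propositions and
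\eqref{basepoint} allow us to replace $[p_n]$ by $p_n^0$ when computing
$\sigma_s(F(p))$. Lemma \ref{classlem} and Proposition \ref{valprop} then give
\begin{equation}\label{sigma}
\sigma_s(F(p))=F(e_1e_2x_1,\ e_1e_2^2x_2,\ \ldots)\ \bmod I_g.
\end{equation}
The right-hand side vanishes only if $F\in I_g$.
\qed

\section{Passage to the generic fibre}

\subsection{Proof of Theorem \ref{globalthm}}
We may assume that $Z\in\CH^c(\JJ)$. Applying polynomials in $[2]^*$, we may
also assume that $[Z]$ lies in a single eigenspace. Then for some $j$, with
$d=c-j$ and $r=g-c$,
$$\de_{T^-}(Z)\in\La^j(T^-)^*\otimes\La^dW\otimes\La^cW^*
=\La^j(T^-)^*\otimes\La^dW\otimes\La^rW\otimes(\det W)^{-1}.$$
There is nothing to prove unless $r,d\ge0$. Put $n=r+d$, so that $n+j=g$.

Let $f$ be a squarefree polynomial of degree $2g+1$ or $2g+2$. For the curve
$y^2=f(z)$ the spaces $W$ and $(T^-)^*$ have the bases
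\begin{equation}\label{bases}
\frac{z^i\,dz}{y}\quad(0\le i\le g-1)\qquad\text{and}\qquad
\frac{z^i\,dz^2}{y}\quad(0\le i\le g-3).
\end{equation}
Using them, we write $\de_{T^-}(Z)$ as a polynomial
$\phi_f(s_1,\ldots,s_n,t_1,\ldots,t_j)$. It is alternating in $s_1,\ldots,s_r$,
in $s_{r+1},\ldots,s_n$, and in $t_1,\ldots,t_j$, and it has degree at most
$g-3$ in each $t_l$. We show that $\phi_f=0$ by means of three lemmas.

\begin{lem}\label{constlem}
The polynomial $\phi=\phi_f$ does not depend on $f$. It is invariant under
simultaneous translation of the variables, and homogeneous of degree
$\binom g2-j$.
\end{lem}

\begin{proof}
The coefficients of $\phi_f$ are regular functions on the complement of the
discriminant in the space of binary forms of degree $2g+2$. Rescaling $y$
multiplies all the elements \eqref{bases} by the same factor. Since $j+d+r=g$,
the coefficients are invariant under rescaling $f$. To see that they are
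constant, it is therefore enough to show that they have no pole along the
discriminant.

Let $f_\tau$ be a small disc meeting the discriminant at a general point $f_0$.
The curve $y^2=f_0$ is irreducible with one node. Let $S$ be an \'etale chart
of $\overline\MM$ at this curve, and $\bar\pi:\overline\JJ\to S$ the relative
compactified Jacobian. We use the following standard facts (see
\cite[VI.1.1]{FC}): $\overline\JJ$ is smooth, $\bar\pi$ is flat and log smooth,
and
$$\Om^1_{\overline\JJ/S}(\log)=\bar\pi^*\WW,\qquad
R^q\bar\pi_*\OO=\La^q\WW^*,$$
where $\WW$ is the Hodge bundle. Recall also that $\Om^1_S(\log)$ is the direct
image of the square of the relative dualizing sheaf. Over the disc, let $\Om^-$
be its anti-invariant summand. The elements \eqref{bases} are frames of $\WW$
and $\Om^-$ on the whole disc.

An extension of $Z$ to $\overline\JJ$ has a class in
$H^c(\overline\JJ,\Om^c_{\overline\JJ}(\log))$. Restrict it to the family over
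the disc and project $\Om^1_S(\log)$ to $\Om^-$. We get a section of
$R^c\bar\pi_*\La^c\EE$, where $\EE$ is an extension of $\bar\pi^*\WW$ by
$\bar\pi^*\Om^-$ which for $\tau\ne0$ is \eqref{extension}. The spectral
sequence of the filtered bundle $\La^c\EE$ starts with vector bundles on the
disc. Its differentials vanish for $\tau\neq0$, hence everywhere. So
$R^c\bar\pi_*\La^c\EE$ is filtered by subbundles, with quotients
$\La^i\Om^-\otimes\La^{c-i}\WW\otimes\La^c\WW^*$. Our section lies in the
$j$-th subbundle for $\tau\neq0$, hence for all $\tau$. Its image in the $j$-th
quotient is a holomorphic extension of $\de_{T^-}(Z)$. This proves the first
assertion.

The other two follow by applying the substitutions $z\mapsto z+a$ and
$z\mapsto az$. The first acts trivially on $\det W$. The second gives
$\deg\phi+n+2j=g(g+1)/2$.
\end{proof}

Put $\Phi=t_1\cdots t_j\,\phi$. This is a homogeneous polynomial of degree
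$\binom g2$ in $g$ variables. The hypothesis on $Z$ enters in the next lemma.

\begin{lem}\label{chainlem}
Let $i_1,\ldots,i_g$ be the exponents of a monomial occurring in $\Phi$. Then

\noindent{\rm(i)} the sum of any $h$ of them is at least $\binom h2$;

\noindent{\rm(ii)} they are not a permutation of $0,1,\ldots,g-1$.
\end{lem}

\begin{proof}
Choose even integers $m_1>\cdots>m_g=0$ and let
$$f=z\prod_{h=1}^g(z^2-\tau^{2m_h}).$$
The stable limit for $\tau\to0$ is a chain of elliptic curves $E_1,\ldots,E_g$.
Here $E_h$ is the double cover of the line with coordinate
$z_h=\tau^{-m_h}z$, branched at $0,\pm1,\infty$, and the nodes lie over $z_h=0$
(for $h>1$) and $z_h=\infty$ (for $h<g$). After a finite base change, which
does not affect what follows, the family defines a map from a disc to an
\'etale chart $S$ of the stack of curves of compact type. Let $s_0$ be the
image of $\tau=0$. Extend $Z$ to a class $\overline Z$ on the abelian scheme
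$\JJ_S$.

The anti-invariant part $T^-$ of the pull-back of $TS$ is a null subbundle of
rank $g-2$ over the disc, so $\de_{T^-}(\overline Z)$ is holomorphic there. We
claim that it vanishes at $\tau=0$. Let $\Sigma\subset S$ be the smooth germ of
dimension $g-2$ obtained by moving one of the two nodes on each of
$E_2,\ldots,E_{g-1}$. Its tangent space at $s_0$ is anti-invariant, and so
equals the fibre of $T^-$. The Jacobian is constant along $\Sigma$, so
$\de_{T\Sigma}(\overline Z)$ is a section of a vector bundle on $\Sigma$. The
class $\overline Z$ vanishes over the generic point of $S$. By repeated
specialization to smooth divisors \cite[\S20.3]{Fu}, it also vanishes over the
generic point of $\Sigma$. Thus $\de_{T\Sigma}(\overline Z)$ vanishes on a
dense open set, hence at $s_0$. This proves the claim.

Now we compare \eqref{bases} with frames on the disc. The order in $\tau$ of
$z^idz/y$ along $E_h$ is $(i+\frac12-h)m_h-\sum_{k>h}m_k$. As a function of $h$
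this has a unique minimum, at $h=i+1$, equal to
$$\kappa(i)=-\sum_{h=1}^{g-1}(m_h-m_{h+1})\bigl(h-i-\tfrac12\bigr)_+.$$
So $\tau^{-\kappa(i)}z^idz/y$ is regular, and its reduction is nonzero exactly
on $E_{i+1}$. These forms are therefore a frame of $\WW$. Multiplying by $dz/z$
we see in the same way that the elements $\tau^{-\kappa(i)}z^{i-1}dz^2/y$,
$1\le i\le g-2$, are a frame of the anti-invariant part of $\Om^1_S(\log)$ over
the disc. The involution acts by $-1$ on both branches at each node, so it
fixes the smoothing parameters. Hence $\Om^1_S\to\Om^1_S(\log)$ is an
isomorphism on anti-invariant parts, and we have a frame of $(T^-)^*$.

In these frames, the given monomial contributes to $\de_{T^-}(\overline Z)$ a
coefficient whose order in $\tau$ is
$$\sum_{\nu=1}^g\kappa(i_\nu)-\sum_{i=0}^{g-1}\kappa(i)=
\sum_{h=1}^{g-1}(m_h-m_{h+1})
\Bigl[\frac{h^2}2-\sum_{\nu=1}^g\bigl(h-i_\nu-\tfrac12\bigr)_+\Bigr].$$
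By the claim this is positive for every choice of the $m_h$. So all the
brackets are nonnegative, and they are not all zero. The first fact gives (i)
for $h<g$, and the case $h=g$ is the degree of $\Phi$. The second gives (ii).
\end{proof}

Let $\psi$ be the quotient of $\phi$ by the Vandermonde determinant in all $g$
variables.

\begin{lem}\label{fraclem}
There are constants $c_\nu$, indexed by the maps $\nu:[1,j]\to[1,n]$, such that
$$\psi=\sum_\nu c_\nu\prod_{l=1}^j\frac1{t_l-s_{\nu(l)}}.$$
\end{lem}

\begin{proof}
We first show that $\phi$ vanishes for $s_1=s_{r+1}$ when $r,d\ge1$. Let
$\zeta$ be a closed representative of $[Z]$ at a hyperelliptic curve. Evaluate
the equation $\nb\zeta=0$ on $j$ vectors of $T^-$ and on the Schiffer variation
at a general point $o$. Since $T^-$ is null, the result says that
$\de_{T^-}(Z)$ is killed by contraction with $w_o$ in $\La^dW$ followed by
multiplication by $w_o$ in $\La^cW^*$, where $w_o\in W^*$ is evaluation at $o$.
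The latter operation is contraction in $\La^rW$. So $\phi$ vanishes for
$s_1=s_{r+1}=z(o)$, as required.

Hence $\phi$ is divisible by all the differences $s_a-s_b$ and $t_l-t_m$, and
$\psi=\chi/\prod_{l,a}(t_l-s_a)$ with $\chi$ a polynomial. The degree of $\psi$
in each $t_l$ is at most $(g-3)-(g-1)<0$. Partial fractions now give the
required formula, with $c_\nu$ a rational function of $s_1,\ldots,s_n$. This
function is translation invariant, homogeneous of degree $0$, and regular away
from the diagonals. It remains to show that it has no pole along $s_a=s_b$.

Put $s_a=0$ and $s_b=\varepsilon$, and give general fixed values to the other
$s_i$. Let $L=\nu^{-1}\{a,b\}$ and $k=|L|$. Up to a constant, $c_\nu$ is the
integral of $\psi$ over a product of circles, the $l$-th one centred at
$s_{\nu(l)}$. We take its radius to be $|\varepsilon|/3$ for $l\in L$, and
small but fixed for $l\notin L$. By Lemma \ref{chainlem}(i), $\phi$ vanishes to
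order at least $\binom{k+2}2-k$ along the subspace where $s_a$, $s_b$ and the
$t_l$, $l\in L$, are zero. So $\chi$ vanishes there to order at least
$$\binom{k+2}2-k-1-\binom k2=k.$$
On the contour, $\prod_{l,i}(t_l-s_i)$ is bounded below by a constant times
$|\varepsilon|^{2k}$. Thus $\psi=O(|\varepsilon|^{-k})$ there, while the volume
of the contour is $O(|\varepsilon|^k)$. So $c_\nu$ stays bounded as
$\varepsilon\to0$.
\end{proof}

We can now finish the proof of the theorem. If $n=0$, the sum in Lemma
\ref{fraclem} is empty and $\psi=0$. Otherwise fix $k_1,\ldots,k_j\in[1,n]$.
Order the $g$ variables so that $s_1,\ldots,s_n$ appear in this order and $t_l$
is preceded by exactly $k_l$ of them. Let the ratio of each variable to the
next one tend to zero. The Vandermonde determinant is then asymptotic, up to
sign, to the monomial with exponents $0,1,\ldots,g-1$. By Lemma \ref{chainlem},
the quotient of any monomial of $\Phi$ by this one is a nonconstant monomial in
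the successive ratios. Hence $t_1\cdots t_j\psi$ tends to $0$. By Lemma
\ref{fraclem}, its limit is
$$\sum_{\nu:\ \nu(l)\le k_l\ \text{for all}\ l}c_\nu.$$
These sums vanish for all $k_1,\ldots,k_j$, so all the $c_\nu$ vanish by
induction on $\sum_l\nu(l)$. Thus $\phi=0$.
\qed

\subsection{Proof of Theorem \ref{mainthm}}
Suppose that $F(p)\in\Algh$. Let $q:S\to U$ and $Z'\in\Alg(S)$ be as in $(*)$,
with $U$ containing a hyperelliptic curve $C$. The class
$$Z=\deg(q)\,F(p)-q_*Z'\in\CH(\JJ_U)$$
restricts to zero on $J_K$, and it extends to $\JJ$ by taking closures. By
Theorem \ref{globalthm}, $\de_{T^-}(Z)=0$ at $C$.

Choose an \'etale chart $(S_1,s)$ of $U$ at $C$ over which $q$ splits. Over
$S_1$ the class $q_*Z'$ is a sum of pull-backs of $Z'$. So it lies in
$\Alg(S_1)$, and the map $\sigma_s$ of \S\ref{localsec} kills it. The map
$T_0\De\to T_sS_1$ factors through $T^-$, so $\sigma_s$ kills $Z$ as well.
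Therefore $\sigma_s(F(p))=0$, and $F\in I_g$ by \eqref{sigma}.

The converse is a consequence of Polishchuk's lifting of his relations. Let a
curve with a base point $o$ be embedded in its Jacobian. Let $p_n^o$ and $q_n$
be the codimension $n$ components of the Fourier transforms of the curve and of
the zero-cycle $\frac12K_C+o$, where $K_C$ is a canonical divisor. It is shown
in \cite{P2} that the lowering operator of the Lefschetz
$\mathfrak{sl}_2$-action acts on polynomials in the $p_n^o$ and $q_n$ by a
differential operator with rational coefficients. This operator preserves the
ideal $(q_1,q_2,\ldots)$ and reduces modulo it to $\pm D$. Polynomials of
degree $>g$ vanish in the Chow ring. Hence, for $F\in I_g$, the class $F(p^o)$
lies in the ideal generated by the $q_n$, $n\ge1$.

Take the moduli space of curves with level $3$ structure. Near its finite fibre
over a hyperelliptic curve, choose a section of the Hodge bundle which is a
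differential with simple zeros at each point of that fibre. Ordering the zeros
gives a finite \'etale cover $S\to U$, with $U$ meeting $\HH$, and sections
$o=o_1,\ldots,o_{2g-2}$ of $\CC_S$ whose sum is a canonical divisor. For
$n\ge1$ the class $q_n$ is a linear combination of the classes
$c_1(\PP_{o_i-o})^n$. The difference $p_n-p_n^o$ is a multiple of
$c_1(\PP_{\iota(o)})$. All of these lie in $\Alg(S)$, as one sees by taking
$N=\JJ_S$. Hence $F(p)\in\Algh$ for $F\in I_g$.
\qed

\subsection{Proof of Corollary \ref{curvecor}}
With rational coefficients there is a Poincar\'e divisor class on
$\Jac(C')\times C'$ over $K$: take one over a finite extension, push it
forward, and divide by the degree. Composing it with $\Gamma$, we get
$\Gamma'\in\CH(\Jac(C')\times J_K)$ such that
$\Gamma_*\xi=\Gamma'_\alpha-\Gamma'_0$, where $\alpha\in\Jac(C')(K)$ is the
class of $\xi$. Suppose that $\Jac(C')$ extends to an abelian scheme over an
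open substack $U$ meeting $\HH$. Let $N$ be its pull-back to the level $3$
cover $S$ of $U$. Since $S$ is a smooth variety, $N$ is projective over $S$,
and $\alpha$ extends to a section by Weil's extension theorem. The class
$\Gamma'$ extends by taking closures. So $F(p)\in\Algh$, and Theorem
\ref{mainthm} gives $F\in I_g$, a contradiction.
\qed

\end{document}
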